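\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3.25cm,bottom=3.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
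\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assum}[lem]{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{Rem}[lem]{Remark}

\title[Stochastic nematic liquid crystals: a short proof]{A short proof of local and global strong solvability of the stochastic penalised nematic liquid crystals model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak, Hausenblas and Razafimandimby that the penalised nematic liquid crystals system with multiplicative Gaussian noise has a unique maximal strong solution in 2D and 3D, which is global in 2D. The solution comes from a Picard iteration with bounded Lipschitz coefficients. Explosion is excluded path by path, from the mild equation and the basic energy bound, without any higher order energy. No moments of the initial data are needed. We also show that the $H^3$ regularity of the director in the original statement requires a boundary condition on the noise, and that all the other conclusions hold without this condition.
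\end{abstract}

\maketitle

\section{Introduction}

The state of a nematic liquid crystal is described by a velocity $\bv$, a pressure $p$ and a director $\bn$, which records the mean orientation of the molecules. In the model of Lin and Liu \cite{LL} the constraint $|\bn|=1$ is replaced by a polynomial penalty $f$, the typical example being $f(\bn)=\varepsilon^{-2}(1-|\bn|^2)\bn$. Let $\MO\subset\R^d$, $d=2,3$, be a bounded domain with smooth boundary and outward normal $\nu$. We study the following random perturbation of that model, with $\bv$ taking values in $\R^d$ and $\bn$ in $\R^3$:
\begin{align}
&d\bv+\bigl[(\bv\cdot\nabla)\bv-\Delta\bv+\nabla p\bigr]dt=-\Div(\nabla\bn\odot\nabla\bn)\,dt+S(\bv)\,dW_1,\qquad \Div\bv=0,\label{eq-v}\\
&d\bn+(\bv\cdot\nabla)\bn\,dt=\bigl[\Delta\bn+f(\bn)\bigr]dt+(\bn\times\bh)\circ dW_2,\label{eq-n}\\
&\bv=0\text{ and }\partial_\nu\bn=0\text{ on }\partial\MO,\qquad (\bv,\bn)(0)=(\bv_0,\bn_0).\label{eq-bc}
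\end{align}
Here $[\nabla\bn\odot\nabla\bn]_{ij}=\partial_i\bn\cdot\partial_j\bn$, the vector field $\bh$ is given, and $\circ$ denotes Stratonovich integration.

Brze\'zniak, Hausenblas and Razafimandimby \cite[Theorems 3.16 and 3.17]{BHP} showed that for data in $H^1\times H^2$ this problem has a unique maximal strong solution, with a lower bound on the lifetime and a blow-up criterion, and that the solution is global if $d=2$. Their local theory truncates the equation by a norm of the whole past trajectory, joins fixed points on successive time intervals, amalgamates local solutions, and restarts the equation at a stopping time. Their global theory rests on high moments of the Ginzburg--Landau energy, an It\^o formula for $\|\Delta\bn+f(\bn)\|_{L^2}^2$, six lemmata on the resulting terms, and an exponential weight.

In this paper we prove both theorems without any of these steps. We use two observations. First, the nonlinearity loses only $3/2$ derivatives on $H^1\times H^2$, and the semigroup restores them. It is therefore enough to truncate by the present value of the $H^1\times H^2$ norm, and one linear estimate (Lemma \ref{lem-conv}) gives existence, uniqueness, maximality, the lifetime bound and the blow-up criterion, as for an equation in $\R^m$. Second, suppose that $d=2$ and that the solution explodes, and evaluate the mild equation when the norm first reaches $k$. The basic energy bound forces every term on the right to be $o(k)$, which is absurd. Thus neither existence nor non-explosion needs an estimate in $H^2\times H^3$. We use no maximal regularity theorem and no compactness argument, and we apply It\^o's formula only to real-valued processes. As by-products, the moment assumptions of \cite{BHP} and the restriction on the degree of $f$ in 3D disappear.

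One point of the original statement has to be corrected. It is assumed in \cite{BHP} only that $\bh\in H^2$, while the notion of solution includes $\bn\in L^2_tH^3_x$. This regularity needs $\bn\times\bh$ to satisfy the Neumann condition. We prove the statements of \cite{BHP} in full when $\partial_\nu\bh=0$, and show that for every other $\bh$ they fail for some constant initial datum, see Corollary \ref{cor-BHP}. All the conclusions other than $\bn\in L^2_tH^3_x$ are proved for every $\bh\in H^2$. The condition $\partial_\nu\bh=0$ is assumed in \cite{WF}. Compatibility conditions of this kind go back to Flandoli \cite{Fl}; see also \cite{NE} for the Navier--Stokes equations.

Let us describe the closest later work. The critical variational setting of Agresti and Veraar \cite{AV,AVs} provides a general local theory, built on stochastic maximal regularity. Del Sarto, Moneyron, Theewis and Z\"ochling \cite{DMTZ} use it to solve a 2D model with transport noise globally in the energy class, one derivative below the solutions considered here. The quadratic energy that we use, and the computation in Lemma \ref{lem-F}(iii), appear in their paper. Wu and Feng \cite{WF} construct maximal strong solutions in 3D for much more general elastic energies. They truncate radially, as we do, and then use Galerkin approximations and third order estimates.

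Our tools are classical. The use of fractional powers is that of Fujita and Kato \cite{FK}. For truncation and Picard iteration in stochastic evolution equations see \cite{Br,DZ}, and for the factorisation method see \cite{DKZ}. Playing an integral inequality for a strong norm against the energy bound is an idea of Leray \cite{Le}, and the splitting of the kernel in Lemma \ref{lem-real} is that of Hedberg \cite{He}. Our contribution is the short route through these tools, and in particular the non-explosion argument. No result of \cite{BHP} is used.

\section{Notations and preliminary results}

\subsection{Functional spaces and the semigroup}

Let $\rH$ and $\rV$ be the closures in $L^2$ and in $H^1$ of the divergence free fields in $C_c^\infty(\MO;\R^d)$, and let $\rA$ be the Stokes operator, with $D(\rA)=\rV\cap H^2$. We write $\bH^s=H^s(\MO;\R^3)$ and $\bH^m_\nu=\{\bn\in\bH^m:\partial_\nu\bn=0\}$ for $m=2,3$. Let $\rA_1=-\Delta$, with $D(\rA_1)=\bH^2_\nu$. For a pair $\by=(\bv,\bn)$ we put $\hat\by=(\bv,\bn,\nabla\bn)$, and we equip $X_0=\rH\times\bH^1$ with the scalar product
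\begin{equation}\label{pairing}
\langle\by,\bz\rangle=\int_\MO\hat\by\cdot\hat\bz\,dx .
\end{equation}
The operator $\bA=\operatorname{diag}(\rA,I+\rA_1)$ is self-adjoint in $X_0$ and has an orthonormal basis of eigenvectors $\be_j$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. We choose each $\be_j$ to be either a velocity mode $(\ast,0)$ or a director mode $(0,\ast)$. For $s\in\R$ let $X_s$ be the Hilbert space with the norm
\[
|\by|_s^2=\sum_j\lambda_j^s\langle\by,\be_j\rangle^2 .
\]
Then $X_{-s}$ is the dual of $X_s$, and by elliptic regularity
\[
X_1=\rV\times\bH^2_\nu,\qquad X_2=D(\rA)\times\bH^3_\nu,
\]
with equivalent norms. The spaces $X_0,X_1,X_2$ are the three spaces used in \cite{BHP}. With $\Sg(t)=e^{-t\bA}$ we have
\begin{align}
|\Sg(t)\by|_s&\le t^{-(s-r)/2}|\by|_r,&&0\le s-r\le2,\label{smoothing}\\
|\by|_s&\le|\by|_0^{1-s}|\by|_1^s,&&0\le s\le1,\label{interp}\\
\|\hat\by\|_{H^s}&\le C|\by|_s,&&0\le s\le2.\label{embed}
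\end{align}
The first two inequalities are read off the eigenfunction expansion, and the third follows by interpolation between $s=0$ and $s=2$. We also use the classical identity $D((I+\rA_1)^\theta)=\bH^{2\theta}$ for $0\le\theta<3/4$, see \cite{Fu}. It shows that the director component of $X_{1/3}$ is $\bH^{4/3}$, with no boundary condition.

\subsection{The coefficients of the noise}

We fix a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. On it, $W=(W_1,W_2)$ is a cylindrical Wiener process on $\rK=\rK_1\times\R$, where $\rK_1$ is a separable Hilbert space. We write $\mathcal T_2$ for spaces of Hilbert--Schmidt operators, and $|\cdot|_s$ also for the norm of $\mathcal T_2(\rK,X_s)$.

\begin{assum}\label{ass-noise}
The map $S:\rH\to\mathcal T_2(\rK_1,\rV)$ is Lipschitz, and $\bh\in\bH^2$.
\end{assum}

Put $\bG(\by)(k_1,k_2)=(S(\bv)k_1,\,k_2\,\bn\times\bh)$. Since $d\le3$, the map $\bn\mapsto\bn\times\bh$ is bounded on $\bH^1$ and on $\bH^2$, and hence on $\bH^{4/3}$. Therefore
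\begin{equation}\label{G-lip}
\bG:X_s\to\mathcal T_2(\rK,X_s)\quad\text{is Lipschitz for $s=0$ and $s=1/3$.}
\end{equation}

\subsection{The nonlinear terms}

\begin{assum}\label{ass-f}
We have $f(\bn)=\tilde f(|\bn|^2)\bn$, where $\tilde f$ is a real polynomial of degree $N\ge1$ with negative leading coefficient.
\end{assum}

Both assumptions are in force from now on. For $\by=(\bv,\bn)$ and $\by'=(\bv',\bn')$ in $X_1$ let
\begin{align*}
\bQ(\by,\by')&=-\bigl((\bv\cdot\nabla)\bv'+(\partial_i\bn\cdot\Delta\bn')_{i=1}^d,\ (\bv\cdot\nabla)\bn'\bigr),\\
\bP(\by)&=\bigl(0,\ f(\bn)+\bn+\tfrac12(\bn\times\bh)\times\bh\bigr),\qquad\bF(\by)=\bQ(\by,\by)+\bP(\by).
\end{align*}
We regard these pairs as functionals by means of \eqref{pairing}. This removes gradients from the first component, in particular $\nabla p$ and the last term of $\Div(\nabla\bn\odot\nabla\bn)=(\partial_i\bn\cdot\Delta\bn)_i+\frac12\nabla|\nabla\bn|^2$. The linear terms of $\bP$ account for the shift in $\bA$ and for the Stratonovich correction.

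\begin{lem}\label{lem-F}
The map $\bF$ has the following properties, where $\by\in X_1$ and $R>0$.
\begin{enumerate}[(i)]
\item $\bF:X_1\to X_{-1/2}$ is Lipschitz on bounded sets.
\item If $\by\in X_{5/4}$ and $|\by|_1\le R$, then $|\bF(\by)|_0\le C_R(1+|\by|_{5/4}^2)$.
\item $\langle\bF(\by),\by\rangle\le C|\by|_0^2$.
\item If $d=2$ and $|\by|_0\le R$, then $|\bF(\by)|_{-1/2}\le C_R(1+|\by|_1^{3/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Leibniz rule,
\[
|\langle\bQ(\by,\by'),\bz\rangle|\le C\int_\MO\bigl(|\hat\by||\nabla\hat\by'|+|\hat\by'||\nabla\hat\by|\bigr)|\hat\bz|\,dx .
\]
Apply H\"older's inequality with the exponents $(2d,2,\frac{2d}{d-1})$, and then with $(12,\frac{12}5,2)$. By \eqref{embed} and the embeddings $H^{(d-1)/2}\subset L^{2d}$, $H^{1/2}\subset L^{2d/(d-1)}$, $H^{5/4}\subset L^{12}$ and $H^{1/4}\subset L^{12/5}$ we get
\begin{equation}\label{Q}
|\bQ(\by,\by')|_{-1/2}\le C\bigl(|\by|_{\frac{d-1}2}|\by'|_1+|\by'|_{\frac{d-1}2}|\by|_1\bigr),\qquad|\bQ(\by,\by)|_0\le C|\by|_{5/4}^2 .
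\end{equation}
As $H^2$ is an algebra, $\bP:X_1\to X_0$ is Lipschitz on bounded sets. This proves (i) and (ii).

Since $\int(\bv\cdot\nabla)\bv\cdot\bv=\int(\bv\cdot\nabla)\bn\cdot\bn=0$ and $\partial_\nu\bn=0$, Green's formula gives
\[
\langle\bQ(\by,\by),\by\rangle=-\int_\MO\bigl[(\bv\cdot\nabla)\bn\bigr]\cdot\Delta\bn\,dx-\int_\MO\nabla\bigl[(\bv\cdot\nabla)\bn\bigr]:\nabla\bn\,dx=0 .
\]
The symmetric matrix $f'(\bn)$ has the eigenvalues $\tilde f(r)$ and $\tilde f(r)+2r\tilde f'(r)$, where $r=|\bn|^2$, and both are bounded above for $r\ge0$. Hence $f(\bn)\cdot\bn+\nabla[f(\bn)]:\nabla\bn\le C|\hat\by|^2$ pointwise. The linear terms of $\bP$ are bounded on $X_0$, so (iii) follows.

Let $d=2$. Then $|\bQ(\by,\by)|_{-1/2}\le C|\by|_0^{1/2}|\by|_1^{3/2}$ by \eqref{Q} and \eqref{interp}. Since $H^1\subset L^{8N}$, we also have
\[
|\langle(0,f(\bn)),\bz\rangle|\le C\bigl\|1+|\bn|^{2N}\bigr\|_{L^4}\|\hat\by\|_{L^2}\|\hat\bz\|_{L^4}\le C_R|\bz|_{1/2},
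\]
which gives (iv).
\end{proof}

\section{Local and global strong solutions}

Let $\by_0=(\bv_0,\bn_0)$ be an $\mathcal F_0$-measurable $X_1$-valued random variable. The It\^o form of \eqref{eq-v}--\eqref{eq-bc} is
\begin{equation}\label{SEE}
\by(t)+\int_0^t\bA\by\,ds=\by_0+\int_0^t\bF(\by)\,ds+\int_0^t\bG(\by)\,dW .
\end{equation}

\subsection{The linear estimate and the definition of local solutions}

Fix $q>24$. For progressively measurable processes $\varphi$ and $g$, with values in $X_{-1/2}$ and $\mathcal T_2(\rK,X_{1/3})$, put
\[
\cJ(\varphi,g)(t)=\int_0^t\Sg(t-s)\varphi(s)\,ds+\int_0^t\Sg(t-s)g(s)\,dW(s).
\]

\begin{lem}\label{lem-conv}
If $\varphi$ and $g$ are bounded, then $\cJ(\varphi,g)$ has a version with continuous paths in $X_{5/4}$, and
\[
\E\sup_{s\le t}|\cJ(\varphi,g)(s)|_{5/4}^q\le C_T\,\E\int_0^t\bigl(|\varphi|_{-1/2}^q+|g|_{1/3}^q\bigr)ds,\qquad t\le T .
\]
\end{lem}

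\begin{proof}
Convolution with an operator kernel of norm at most $s^{\beta-1}$, where $\beta>1/q$, maps $L^q(0,t)$ into $C([0,t])$ with norm at most $C_T$. This follows from H\"older's inequality and the continuity of translations in $L^q$. By \eqref{smoothing} it applies to $\Sg(s):X_{-1/2}\to X_{5/4}$ with $\beta=1/8$, which settles the first integral.

Choose $\alpha\in(1/q,1/24)$. By the factorisation formula \cite{DKZ}, \cite[Section 5.3]{DZ}, the second integral equals
\[
\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}\Sg(t-s)Y(s)\,ds,\qquad Y(s)=\int_0^s(s-r)^{-\alpha}\Sg(s-r)g(r)\,dW(r).
\]
This is a convolution in $X_{5/4}$ with $\beta=\alpha$, so it remains to bound $Y$. Since $2\alpha+\frac{11}{12}<1$, the Burkholder--Davis--Gundy inequality, \eqref{smoothing} and Young's convolution inequality give
\[
\E\int_0^t|Y|_{5/4}^q\,ds\le C\,\E\int_0^t\Bigl(\int_0^s(s-r)^{-2\alpha-\frac{11}{12}}|g(r)|_{1/3}^2\,dr\Bigr)^{q/2}ds\le C_T\,\E\int_0^t|g|_{1/3}^q\,ds.\qedhere
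\]
\end{proof}

\begin{Def}\label{def-sol}
A \emph{local solution} is a pair $(\by,\tau)$, where $\tau$ is a stopping time and $\by$ is an adapted process on $[0,\tau)$ with continuous paths in $X_1$, such that a.s.\ \eqref{SEE} holds in $X_{-1}$ for all $t<\tau$. The stochastic integral is defined by localisation along the \emph{exit times}
\[
\tau_k=\tau\wedge\inf\{t<\tau:|\by(t)|_1\ge k\},\qquad k\in\N,
\]
which increase to $\tau$. The solution is \emph{maximal} if every local solution is a restriction of it, and \emph{global} if $\tau=\infty$ a.s.
\end{Def}

A maximal solution is unique by definition. In the basis $(\be_j)$ equation \eqref{SEE} reads
\begin{equation}\label{coord}
dy_j+\lambda_jy_j\,dt=F_j\,dt+G_j\,dW,
\end{equation}
where $y_j=\langle\by,\be_j\rangle$, $F_j=\langle\bF(\by),\be_j\rangle$ and $G_j=\langle\bG(\by)\,\cdot\,,\be_j\rangle$. The $j$-th coordinate of $\cJ(\varphi,g)(t)$ is $e^{-\lambda_jt}\int_0^te^{\lambda_js}(\varphi_j\,ds+g_j\,dW)$. Hence, for every stopping time $\sigma$,
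\begin{equation}\label{local}
\cJ(\varphi,g)=\cJ(\one_{[0,\sigma)}\varphi,\one_{[0,\sigma)}g)\quad\text{on }[0,\sigma).
\end{equation}
Moreover, variation of constants in \eqref{coord} shows that \eqref{SEE} is equivalent to the mild equations
\begin{equation}\label{mild}
\by=\Sg(\cdot)\by_0+\cJ\bigl(\one_{[0,\tau_k)}\bF(\by),\one_{[0,\tau_k)}\bG(\by)\bigr)\quad\text{on }[0,\tau_k),\qquad k\in\N .
\end{equation}

\begin{Rem}\label{rem-BHP}
In \cite[Definition 3.8]{BHP} the equation is written in mild form for the operator $\operatorname{diag}(\rA,\rA_1)$, which is equivalent to \eqref{SEE} for the same reason. That definition requires in addition that $\tau$ be \emph{announced} by finite stopping times $\sigma_k$, that is, $\sigma_k<\tau$ and $\sigma_k\nearrow\tau$, and that
\begin{equation}\label{moment}
\E\Bigl(\sup_{s\le t\wedge\sigma_k}|\by(s)|_1^2+\int_0^{t\wedge\sigma_k}|\by|_2^2\,ds\Bigr)<\infty,\qquad t\ge0,\ k\in\N .
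\end{equation}
Thus we prove uniqueness in a larger class. The additional properties will be obtained as conclusions.
\end{Rem}

\subsection{The maximal local solution: 2D and 3D cases}

\begin{thm}\label{thm-local}
Let $d=2,3$ and let Assumptions \ref{ass-noise} and \ref{ass-f} hold. Then \eqref{SEE} has a unique maximal local solution $(\by,\tau)$, $\by=(\bv,\bn)$. Its lifetime $\tau$ is announced by $(\tau_k\wedge k)_{k\in\N}$, and the following hold.
\begin{enumerate}[(1)]
\item For all $R,\varepsilon>0$ there is $T(\varepsilon,R)>0$ such that $\PP(\tau\ge T(\varepsilon,R))\ge1-\varepsilon$ whenever $\E|\by_0|_1^2\le R^2$.
\item A.s.\ on $\{\tau<\infty\}$ we have $\tau_k<\tau$ and $|\by(\tau_k)|_1\ge k$ for all $k$, so that $\limsup_{t\nearrow\tau}|\by(t)|_1=\infty$.
\item Let $k\in\N$ and let $\sigma\le\tau_k$ be a bounded stopping time. Then $\E\int_0^\sigma(\|\rA\bv\|_{L^2}^2+|\bF(\by)|_0^2)\,dt<\infty$. Moreover, $\E\int_0^\sigma\|\bn\|_{H^3}^2\,dt<\infty$ if and only if a.s.\ $\bn(t)\times\partial_\nu\bh=0$ on $\partial\MO$ for all $t<\sigma$.
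\end{enumerate}
\end{thm}

By (3), equation \eqref{SEE} holds in $\rH\times L^2$, so the solution is strong in the PDE sense for every $\bh\in\bH^2$. Part (3) plays no role in local or global existence, and we prove it in Section \ref{sec-est}.

\begin{proof}[Proof of Theorem \ref{thm-local}, except for part (3)]
\textbf{Step 1.} \emph{The truncated equation.} Let $\pi_k$ be the radial retraction of $X_1$ onto its closed ball of radius $k$. By Lemma \ref{lem-F}(i) and \eqref{G-lip}, the maps $\bF^k=\bF\circ\pi_k$ and $\bG^k=\bG\circ\pi_k$ are bounded and Lipschitz from $X_1$ to $X_{-1/2}$ and to $\mathcal T_2(\rK,X_{1/3})$. For adapted $\bw\in L^q(\Omega;C([0,T];X_1))$ put
\[
\Lambda\bw=\cJ\bigl(\bF^k(\Sg(\cdot)\by_0+\bw),\,\bG^k(\Sg(\cdot)\by_0+\bw)\bigr).
\]
Lemma \ref{lem-conv} gives
\[
\E\sup_{s\le t}|\Lambda\bw(s)-\Lambda\bw'(s)|_1^q\le C_{k,T}\int_0^t\E|\bw-\bw'|_1^q\,ds,\qquad t\le T .
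\]
So $\Lambda^m$ has Lipschitz constant at most $((C_{k,T}T)^m/m!)^{1/q}$, and $\Lambda$ has a unique fixed point $\bw^k$. As $T$ is arbitrary, $\bw^k$ is defined on $[0,\infty)$. The coefficients being bounded, Lemma \ref{lem-conv} also gives
\begin{equation}\label{wk}
\E\sup_{s\le t}|\bw^k(s)|_{5/4}^q\le C_{k,T}\,t,\qquad t\le T,
\end{equation}
with a constant independent of $\by_0$. Put $\by^k=\Sg(\cdot)\by_0+\bw^k$ and $\tau_k=\inf\{t\ge0:|\by^k(t)|_1\ge k\}$. By \eqref{local} and \eqref{mild}, $(\by^k,\tau_k)$ is a local solution.

\smallskip\noindent
\textbf{Step 2.} \emph{Comparison.} Let $(\bz,\theta)$ be any local solution, with exit times $\theta_k$. By \eqref{local} and \eqref{mild},
\[
\bz-\by^k=\cJ\bigl(\one_{[0,\theta_k)}[\bF^k(\bz)-\bF^k(\by^k)],\,\one_{[0,\theta_k)}[\bG^k(\bz)-\bG^k(\by^k)]\bigr)\quad\text{on }[0,\theta_k).
\]
By Lemma \ref{lem-conv}, the function $D(t)=\E[\one_{\{t<\theta_k\}}|\bz(t)-\by^k(t)|_1^q]$ is bounded on $[0,T]$ and satisfies $D(t)\le C_{k,T}\int_0^tD(s)\,ds$ there. Hence $D=0$. By continuity of the paths, and since $|\bz|_1<k$ on $[0,\theta_k)$, we obtain a.s.
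\begin{equation}\label{compare}
\bz=\by^k\text{ on }[0,\theta_k)\qquad\text{and}\qquad\theta_k\le\tau_k .
\end{equation}

\smallskip\noindent
\textbf{Step 3.} \emph{The maximal solution.} Applying \eqref{compare} at level $k+1$ to $(\by^k,\tau_k)$, we see that $\tau_k\le\tau_{k+1}$ and $\by^k=\by^{k+1}$ on $[0,\tau_k)$. Put $\tau=\lim_k\tau_k$ and $\by=\by^k$ on $[0,\tau_k)$. Then $(\by,\tau)$ is a local solution, and it is maximal by \eqref{compare}. If $\tau_k<\infty$ and $l>k\vee|\by_0|_1$, then $|\by^l|_1=|\by^k|_1<l$ on the closed interval $[0,\tau_k]$, and so $\tau_k<\tau_l\le\tau$. It follows that the $\tau_k$ are the exit times of $\by$, that $(\tau_k\wedge k)$ announces $\tau$, and that (2) holds.

Finally, $|\by^k|_1\le|\by_0|_1+|\bw^k|_1$. If $\E|\by_0|_1^2\le R^2$, then \eqref{wk} and Chebyshev's inequality give
\[
\PP(\tau\le t)\le\PP(\tau_k\le t)\le R^2(k-1)^{-2}+C_k\,t,\qquad k\ge2,\ t\le1 .
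\]
Choosing first $k$ large and then $t$ small proves (1).
\end{proof}

\subsection{The global solution: 2D case}

\begin{thm}\label{thm-global}
If $d=2$, then the solution of Theorem \ref{thm-local} is global.
\end{thm}

We need the basic energy bound, which is proved in Section \ref{sec-est}, and an elementary lemma.

\begin{prop}\label{prop-energy}
A.s.\ on $\{\tau<\infty\}$ we have $\sup_{t<\tau}|\by(t)|_0^2+\int_0^\tau|\by|_1^2\,dt<\infty$.
\end{prop}

\begin{lem}\label{lem-real}
Let $T<\infty$ and $0\le\phi\in L^2(0,T)$. If $t_k\in[0,T]$ and $\phi\le k$ on $(0,t_k)$ for all $k\in\N$, then
\[
\int_0^{t_k}(t_k-s)^{-3/4}\phi(s)^{3/2}\,ds=o(k)\qquad\text{as }k\to\infty .
\]
\end{lem}

\begin{proof}
Fix $\delta>0$. The set where $\phi\le\sqrt k$ contributes at most $4T^{1/4}k^{3/4}$. The set where $t_k-s\le\delta k^{-2}$ contributes at most $4\delta^{1/4}k$. By H\"older's inequality the remaining set contributes at most
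\[
\Bigl(\int_{\delta k^{-2}}^\infty r^{-3}\,dr\Bigr)^{1/4}\Bigl(\int_{\{\phi>\sqrt k\}}\phi^2\,ds\Bigr)^{3/4}=k\,\delta^{-1/2}\,o(1).
\]
Divide by $k$, let $k\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Fix $R\in\N$, and put $\rho=\tau\wedge\inf\{t<\tau:|\by(t)|_0\ge R\}$ and $\Omega_R=\{\rho=\tau\le R\}$. By Proposition \ref{prop-energy} the sets $\Omega_R$ cover $\{\tau<\infty\}$ up to a null set, so it suffices to show that $\PP(\Omega_R)=0$.

Let $\zeta_k=\cJ(0,\one_{[0,\tau_k\wedge\rho)}\bG(\by))$. On $[0,\tau_k\wedge\rho)$ we have $|\bG(\by)|_{1/3}\le C(1+R^{2/3}k^{1/3})$, by \eqref{G-lip} and \eqref{interp}. Hence Lemma \ref{lem-conv} gives
\[
\E\sum_{k\ge1}\Bigl(\frac1k\sup_{t\le R}|\zeta_k(t)|_1\Bigr)^q\le C_R\sum_{k\ge1}k^{-2q/3}<\infty,
\]
and so $\sup_{t\le R}|\zeta_k(t)|_1=o(k)$ a.s.

On $\Omega_R$ let $t\nearrow\tau_k$ in \eqref{mild}, for $k>|\by_0|_1$. By \eqref{local} the stochastic term tends to $\zeta_k(\tau_k)$. Theorem \ref{thm-local}(2), \eqref{smoothing} and Lemma \ref{lem-F}(iv) yield
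\[
k\le|\by(\tau_k)|_1\le|\by_0|_1+|\zeta_k(\tau_k)|_1+C_R\int_0^{\tau_k}(\tau_k-s)^{-3/4}\bigl(1+|\by(s)|_1^{3/2}\bigr)ds .
\]
By Proposition \ref{prop-energy}, Lemma \ref{lem-real} applies to $\phi=|\by|_1$ on $(0,\tau)$, with $t_k=\tau_k$. Thus $k\le o(k)$ a.s.\ on $\Omega_R$, which means that $\PP(\Omega_R)=0$.
\end{proof}

We can now return to the formulation of \cite[Theorems 3.16 and 3.17]{BHP}.

\begin{cor}\label{cor-BHP}
If $\partial_\nu\bh=0$ and $\E|\by_0|_1^2<\infty$, then $(\by,\tau)$ is the unique maximal local solution in the sense of \cite{BHP}. It satisfies the lifetime bound (1) and the blow-up criterion (2), and it is global if $d=2$. If $\partial_\nu\bh\ne0$, then for some constant initial datum there is no local solution in the sense of \cite{BHP}.
\end{cor}

\begin{proof}
In the first case, part (3) of Theorem \ref{thm-local} and the bound $|\by|_1\le k\vee|\by_0|_1$ on $[0,\tau_k\wedge k]$ give \eqref{moment} with $\sigma_k=\tau_k\wedge k$. The claims then follow from Remark \ref{rem-BHP} and Theorems \ref{thm-local} and \ref{thm-global}.

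In the second case take $\bv_0=0$ and a constant vector $\bn_0$ with $\bn_0\times\partial_\nu\bh\ne0$. A solution satisfying \eqref{moment} would be a restriction of $\by$. For large $k$ the time $\sigma=\sigma_k\wedge\tau_k\wedge1$ would be positive with positive probability, and part (3) would give $\bn_0\times\partial_\nu\bh=0$.
\end{proof}

\section{Two estimates for the solution $(\bv,\bn)$}\label{sec-est}

Let $(\by,\tau)$ be the maximal solution and let $\sigma\le\tau_k$ be a bounded stopping time. Both remaining proofs start from It\^o's formula for the real process \eqref{coord}:
\begin{equation}\label{ito}
y_j(\sigma)^2-y_j(0)^2+2\lambda_j\int_0^\sigma y_j^2\,dt=\int_0^\sigma\bigl(2y_jF_j+|G_j|^2\bigr)dt+2\int_0^\sigma y_jG_j\,dW .
\end{equation}
Note that $|\by|_1$, $|\bF(\by)|_{-1/2}$ and $|\bG(\by)|_0$ are bounded on $[0,\tau_k)$ by deterministic constants.

\subsection{Proof of Proposition \ref{prop-energy}}

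Put $\cE(t)=1+|\by(t)|_0^2+2\int_0^t|\by|_1^2\,ds$. By dominated convergence we may sum \eqref{ito} over $j$. Up to time $\tau_k$ this gives
\[
d\cE=\bigl(2\langle\bF(\by),\by\rangle+|\bG(\by)|_0^2\bigr)dt+2\langle\by,\bG(\by)\,dW\rangle .
\]
By Lemma \ref{lem-F}(iii) and \eqref{G-lip} the drift is at most $C\cE$, with $C$ independent of $k$. Hence for each $r>0$ the process $\one_{\{\cE(0)\le r\}}e^{-C(t\wedge\tau_k)}\cE(t\wedge\tau_k)$ is a nonnegative continuous supermartingale. Applying the maximal inequality and letting $k\to\infty$, we find
\[
\PP\Bigl(\cE(0)\le r,\ \sup_{t<\tau}e^{-Ct}\cE(t)>R\Bigr)\le\frac rR .
\]
It remains to let $R\to\infty$ and then $r\to\infty$.\qed

\subsection{Proof of part (3) of Theorem \ref{thm-local}}

If $0<t<\sigma$, then $|\by_0|_1<k$, and so $|\by(t)|_{5/4}\le kt^{-1/8}+|\bw^k(t)|_{5/4}$ by \eqref{smoothing}. Lemma \ref{lem-F}(ii) and \eqref{wk} therefore give
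\[
c:=\E\int_0^\sigma|\bF(\by)|_0^2\,dt\le C_k\,\E\int_0^\sigma\bigl(1+|\by|_{5/4}^4\bigr)dt<\infty .
\]
For a set $J$ of indices put
\[
a_J=\E\int_0^\sigma\sum_{j\in J}\lambda_j^2y_j^2\,dt,\qquad b_J=\E\int_0^\sigma\sum_{j\in J}\lambda_j|G_j|^2\,dt .
\]
For finite $J$, multiply \eqref{ito} by $\lambda_j$, sum over $J$ and take expectations. The first two terms together contribute at most $k^2$ in absolute value, and $|2\lambda_jy_jF_j|\le\lambda_j^2y_j^2+F_j^2$. Thus $|2a_J-b_J|\le a_J+c+k^2$, that is,
\[
a_J\le b_J+c+k^2\qquad\text{and}\qquad b_J\le3a_J+c+k^2 .
\]
By monotone convergence these inequalities hold for every $J$. So $a_J$ is finite if and only if $b_J$ is.

If $J$ is the set of velocity modes, then $a_J=\E\int_0^\sigma\|\rA\bv\|_{L^2}^2\,dt$, and $b_J<\infty$ by Assumption \ref{ass-noise}.

If $J$ is the set of director modes, then $a_J$ is comparable to $\E\int_0^\sigma\|\bn\|_{H^3}^2\,dt$, because $\partial_\nu\bn=0$, and $b_J=\E\int_0^\sigma|(0,\bn\times\bh)|_1^2\,dt$. The last integrand is at most $Ck^2$ if $\bn\times\bh\in\bH^2_\nu$, and is infinite otherwise. Hence $b_J<\infty$ if and only if $\partial_\nu(\bn\times\bh)=\bn\times\partial_\nu\bh$ vanishes for almost every $(t,\omega)$ with $t<\sigma$. Since $t\mapsto\bn(t)\times\partial_\nu\bh$ is continuous in $L^2(\partial\MO)$, this is the condition in (3).\qed

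\end{document}
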